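\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}[section]
\newcommand{\Cr}{\mathbf{Cr}}
\newcommand{\td}{\underline{\tau}}
\newcommand{\tg}{\overline{\tau}}
\newcommand{\av}[1]{\langle f'\rangle_{#1}}

\title{A Short Proof of the Graczyk--\'Swi\k{a}tek Theorem\\
on Singular Measures in Circle Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a critical circle homeomorphism with rotation number of constant
type, Graczyk and \'Swi\k{a}tek bounded the singularity exponents of the
invariant measure uniformly away from $0$ and $1$. We give a short,
self-contained proof, valid for any finite number of critical points.
\end{abstract}

\section{Preliminaries}

\subsection{Discussion of the Results}

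Khanin \cite{Kh} showed that the invariant measure $\mu$ of a critical
circle homeomorphism is singular. Graczyk and \'Swi\k{a}tek \cite{GS}
made this quantitative for rotation numbers of constant type: at
$\mu$-almost every point, all sufficiently short intervals $I$ starting
there satisfy $|I|^{K_2}\le\mu(I)\le|I|^{K_1}$, with uniform
$0<K_1<K_2<1$. We reprove their theorem, together with their remark on
Lebesgue typical points. The difficult part is $K_2<1$.

\paragraph{Description of the method.}
Cut a short interval into $N$ pieces of equal $\mu$-measure, and let
$p_1,\dots,p_N$ be their relative lengths. We show that
\begin{equation}\label{key}
\min_i p_i\le K\,(\max_i p_i)^3,
\end{equation}
with $K$ independent of $N$. Indeed, the interval contains both a
preimage and an image of a critical point. Along the orbit from the
first to the second, a suitable ratio of lengths is cubed at the
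critical point, and otherwise grows by at most a bounded factor. For
large $N$, inequality (\ref{key}) prevents the $p_i$ from all being close
to $1/N$. A sum of square roots over the $N$-adic grid therefore decays
geometrically, and the Borel--Cantelli Lemma finishes the proof.

Only an upper bound on the distortion of cross-ratios is used. This
bound survives passages through critical points, so we never have to
avoid them.

\paragraph{Earlier work.}
The plan of finding a definite discrepancy between $\mu$ and length at
every place and scale comes from \cite{GS}. There the discrepancy is
derived from the bounded geometry of dynamical partitions, the Pure
Singularity Property and an integral formula for cross-ratios. It is then
exploited through an entropy inequality, a stopping procedure and a
supermartingale. None of these is used here.

De Faria and Guarino \cite{FG} obtain a related discrepancy from real
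bounds and the negative Schwarzian derivative of return maps, in order to
exclude $\sigma$-finite absolutely continuous invariant measures.
Trujillo \cite{T} gives an explicit lower bound for the dimension of
$\mu$, but his upper bound does not apply to constant type. We know of no
earlier proof of $K_2<1$ besides the original one.

Two of our tools are classical, and we include their proofs.
Lemma~\ref{cri} is \'Swi\k{a}tek's inequality \cite{S1}, which has its
roots in \cite{Y}. Lemma~\ref{doub} is the Herman--\'Swi\k{a}tek theorem
\cite{H,S2}, and the idea of starting its proof from a shortest interval
is theirs. Sums of square roots go back to Kakutani \cite{Ka}, and their
use to bound the dimension of a measure is due to Bourgain \cite{Bo};
see also \cite{Ba}. Our contribution is inequality (\ref{key}), with its
proof, and the resulting route to the theorem.

\subsection{Introduction}

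\paragraph{Assumptions.}
We identify maps of $\mathbb R/\mathbb Z$ with their lifts, and write
$\lambda$ or $|\cdot|$ for Lebesgue measure. Let $f$ be an orientation
preserving $C^3$ circle homeomorphism. Its rotation number $\rho$ is
irrational, with continued fraction coefficients bounded by an integer
$A$. Its critical set is finite and non-empty, and each critical point
$\xi$ is of polynomial type. This means that on a closed arc around $\xi$
\[
f=\chi\circ P\circ\psi,\qquad P(y)=y|y|^{\ell-1},\qquad \ell=\ell(\xi)\ge3,
\]
where $\chi,\psi$ are increasing $C^2$ diffeomorphisms and $\psi(\xi)=0$.
We take these arcs disjoint, call their union $U$, and let $V$ be the
closure of its complement. As $(f(\xi+y)-f(\xi))/y^\ell$ has a positive
limit when $y\downarrow0$,
\begin{equation}\label{cube}
\frac{f(\xi+y)-f(\xi)}{f(\xi+z)-f(\xi)}\le 2\Big(\frac yz\Big)^3
\qquad\text{if $0<y<z$ and $z$ is small.}
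\end{equation}

\paragraph{Uniform Constants.}
A constant is \emph{uniform} if it depends only on $A$ and on the
constant $C$ of Lemma~\ref{cri}. The footnote to that lemma bounds $C$ by
the data allowed in \cite{GS}. The dependence on $A$ is also present,
tacitly, in \cite{GS}: the uniform constants of their Fact~1.1 bound the
growth rate of the denominators $q_n$ of $\rho$.

\paragraph{Continued Fractions.}
Let $L=2A+2$ and let $\|\cdot\|$ be the distance to $\mathbb Z$.
For $0<t\le1$:
\begin{itemize}
\item[(A1)] $\|k\rho\|\ge t$ whenever $1\le k\le 1/(Lt)$;
\item[(A2)] the points $j\rho$, $1\le j\le L/t$, meet every closed arc of
length $t$.
\end{itemize}
For (A1), if $q_n\le k<q_{n+1}$, then
$\|k\rho\|\ge\|q_n\rho\|>1/(q_n+q_{n+1})\ge1/(Lk)$.
For (A2), let $p/q$ be the first convergent with $q\ge2/t$, so that
$q\le L/t$. Since $|\rho-p/q|<q^{-2}$, each arc $(i/q,(i+1)/q)$ contains
one of the points $\rho,\dots,q\rho$.

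\paragraph{The Conjugacy.}
Poincar\'e's theorem gives a continuous non-decreasing $\phi$ with
$\phi(y+1)=\phi(y)+1$ and $\phi\circ f=\phi+\rho$. The function
$h(x)=\min\phi^{-1}(x)$ is strictly increasing, and
\[
h(x+1)=h(x)+1,\qquad f(h(x))=h(x+\rho).
\]
We call $\nu[x,y]=h(y)-h(x)$ the \emph{mass} of $[x,y]$. The continuity
of $h$ will be proved in Lemma~\ref{doub}.

\section{Technical Tools}

\paragraph{Cross-Ratio Inequality.}
For a quadruple $a<b<c<d$, said to \emph{span} $[a,d]$, put
\[
\Cr(a,b,c,d)=\frac{b-a}{c-a}\cdot\frac{d-c}{d-b}.
\]
Its \emph{distortion} by an increasing map is the cross-ratio of the
image divided by $\Cr(a,b,c,d)$. Distortions multiply under composition.
A diffeomorphism with negative Schwarzian derivative has distortion at
most $1$ \cite[Section IV.1]{MS}. In particular this holds for $P$ on
either side of $0$, the endpoint $0$ being allowed by continuity.

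\begin{lem}\label{cri}
There is $C\ge1$ such that, if finitely many quadruples span arcs with
disjoint interiors on the circle, the product of their distortions by $f$
is at most $C$.
\end{lem}

\begin{proof}
Write $\av{J}$ for the mean of $f'$ over $J$. The distortion equals
\[
\frac{\av{[a,b]}}{\av{[a,c]}}\cdot\frac{\av{[c,d]}}{\av{[b,d]}}.
\]
If $[a,d]\subset V$, this is at most
$\exp(2\operatorname{var}_{[a,d]}\log f')$, so these arcs together
contribute at most $\exp(2\operatorname{var}_V\log f')$. For the arcs in
$U$ with no critical point in their interior, the same estimate applies
to $\psi$ and $\chi$, while $P$ contributes at most $1$.

Each remaining arc has a critical point or a point of $\partial U$ in its
interior, so there are at most three such arcs per critical point. Now
$f'$ is comparable to $|x-\xi|^{\ell-1}$ near each $\xi$, and to $1$ on
$V$. Hence $\max_Jf'\le B\av{J}$ for some $B$ and all arcs $J$, and each
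remaining arc contributes at most $B^2$.\footnote{In \cite{GS} the
Schwarzian derivative is negative near the critical point, and constants
depend on the size of that neighborhood $U$, on $\min_Vf'$, and on the
$C^3$ and quasisymmetric norms of $f$. These data control $C$. The charts
$\psi,\chi$ are then not needed in the proof, so only $B$ requires
comment. Put $\kappa=\min_Vf'/\max f'$. By the minimum principle on $U$
and the bound on $f''$, every $x$ is an endpoint of an arc of definite
length on which $f'\ge\kappa f'(x)/2$; for $x\in U$, go away from the
critical point. Quasisymmetry of $f$ then gives $f'(x)|J|\le B|f(J)|$ for
all arcs $J\ni x$.}
\end{proof}

\paragraph{Sliding Lemma.}
A quadruple can be moved close to any prescribed place, with control of
its cross-ratio in whichever direction we choose.

\begin{lem}\label{slide}
Let $0<u<v<w\le7t\le1$ and
\[
Q(x)=\frac{\nu[x,x+u]}{\nu[x,x+v]}\cdot
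     \frac{\nu[x+v,x+w]}{\nu[x+u,x+w]}.
\]
For every $x$, each closed interval $E$ of length $t$ contains points
$x^-$ and $x^+$ with
\[
Q(x)\le S\,Q(x^-),\qquad Q(x^+)\le S\,Q(x),\qquad\text{where } S=C^{7L^2}.
\]
\end{lem}

\begin{proof}
The function $Q$ has period $1$, and $Q(x+\rho)/Q(x)$ is the distortion
by $f$ of the quadruple $h(x),h(x+u),h(x+v),h(x+w)$. By (A1), any
$\lceil1/(7Lt)\rceil$ consecutive arcs of the sequence
$[x+i\rho,x+i\rho+w]$ have disjoint interiors. The same then holds for
the arcs $[h(x+i\rho),h(x+i\rho+w)]$. Splitting $j\le L/t$ steps into at
most $7L^2$ such blocks, we get from Lemma~\ref{cri}
\[
Q(x+j\rho)\le S\,Q(x)\qquad\text{for all $x$ and $0\le j\le L/t$.}
\]
By (A2), $E$ contains points $x^-\equiv x-j\rho$ and
$x^+\equiv x+j'\rho\pmod 1$ with $1\le j,j'\le L/t$.
\end{proof}

\paragraph{Doubling Lemma.}
The first application compares neighboring intervals.

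\begin{lem}\label{doub}
The masses of two adjacent intervals of the same length $2t\le2/7$ differ
by a factor at most $D=21S$. Moreover, $h$ is continuous.
\end{lem}

\begin{proof}
Let $m$ be the infimum of the masses of intervals of length $3t$. It is
positive, since $h$ is strictly increasing and $h(x)-x$ is periodic.
Choose $z$ with $\nu[z,z+3t]\le4m/3$. One of the three thirds of
$[z-3t,z]$ has mass at least $m/3$; let $[y,y+t]$ be the rightmost such
third. Then
\[
\nu[y,y+t]\ge\frac m3,\quad
\nu[y+t,y+4t]\le\frac{2m}3+\frac{4m}3=2m,\quad
\nu[y+4t,y+7t]\ge m.
\]
For $(u,v,w)=(t,4t,7t)$ this gives $Q(y)\ge\frac17\cdot\frac13$. Given
any $x$, Lemma~\ref{slide} provides $y^-\in[x-2t,x-t]$ with
\[
\frac1{21S}\le Q(y^-)\le\frac{\nu[y^-,y^-+t]}{\nu[y^-,y^-+4t]}
\le\frac{\nu[x-2t,x]}{\nu[x,x+2t]}.
\]
The mirror image of this argument, with $(u,v,w)=(3t,6t,7t)$, bounds the
reciprocal ratio. Finally, the jump of $h$ at $x$ is at most
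$\nu[x-t,x+t]\le D\,\nu[x+t,x+3t]$. This tends to $0$ with $t$, because
$h$ has a limit from the right at $x$.
\end{proof}

Thus $h$ is a homeomorphism and $\nu$ is a non-atomic probability measure
on the circle. The unique invariant probability measure of $f$ is
$\mu=h_*\lambda$, while $\lambda=h_*\nu$.

Let $J$ and $J'$ be intersecting intervals with $|J|\le2/7$ and
$|J'|\le N|J|$, where $N$ is a positive integer. Then $J'$ is covered by
$J$ and $N$ successive translates of $J$ on each side, so
\begin{equation}\label{comp}
\nu(J')\le(2N+1)D^N\nu(J)\le(3D)^N\nu(J).
\end{equation}

\section{Singularity of the Invariant Measure}

\paragraph{Singularity exponents.}
The distribution function of $\mu$ is $M=h^{-1}$, up to an additive
constant. As in \cite{GS}, the exponents $\td(y)$ and $\tg(y)$ are the
lower and upper limits of
\[
\frac{\log|M(y+\eta)-M(y)|}{\log|\eta|}\qquad\text{as }\eta\to0.
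\]
If $y$ is not critical, they take the same values at $y$ and $f(y)$,
because $f$ preserves $\mu$ and is a diffeomorphism near $y$. Since $\mu$
is ergodic, they equal constants $\td(\mu)$ and $\tg(\mu)$ at
$\mu$-almost every point.

\paragraph{The Main Theorem (Graczyk--\'Swi\k{a}tek).}
\emph{For some uniform constants $K_1$ and $K_2$,}
\[
0<K_1<\td(\mu)\le\tg(\mu)<K_2<1.
\]

\paragraph{Remark.}
We also prove that $1<K_3<\td(y)\le\tg(y)<K_4<\infty$ for
$\lambda$-almost every $y$, with uniform $K_3$ and $K_4$.

\paragraph{Reformulation of the Main Theorem.}
Let $N\ge5$ be a uniform integer, to be chosen in Section~\ref{roots}.
The \emph{cells} of level $n$ are the intervals $[kN^{-n},(k+1)N^{-n})$,
$0\le k<N^n$. Let $J_n(x)$ be the one containing $x$, and put
\[
\gamma_n(x)=\frac{\log\nu(J_n(x))}{\log|J_n(x)|},\qquad n\ge1.
\]
If $N^{-n-1}<|u|\le N^{-n}$, then by (\ref{comp}) the numbers
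$|h(x+u)-h(x)|$ and $\nu(J_n(x))$ differ by a factor at most $(3D)^N$.
Substituting $y=h(x)$ and $y+\eta=h(x+u)$, we find
\begin{equation}\label{reform}
\td(h(x))=\liminf_{n\to\infty}\frac1{\gamma_n(x)},\qquad
\tg(h(x))=\limsup_{n\to\infty}\frac1{\gamma_n(x)}.
\end{equation}
Again by (\ref{comp}), a cell carries at least the fraction
$\beta=(3D)^{-N}$ of the mass of its parent. So do its siblings, and it
therefore carries at most the fraction $1-\beta$. Hence
$\beta^n\le\nu(J_n(x))\le(1-\beta)^n$, and at \emph{every} point
\begin{equation}\label{easy}
\frac{\log N}{|\log\beta|}\le\td\le\tg\le\frac{\log N}{|\log(1-\beta)|}.
\end{equation}
This gives $K_1$ and $K_4$. Since $\mu=h_*\lambda$ and $\lambda=h_*\nu$,
formula (\ref{reform}) will give $K_2$ and $K_3$ once we find a uniform
$\varepsilon\in(0,1)$ with
\begin{equation}\label{goal}
\liminf_{n\to\infty}\gamma_n\ge1+\varepsilon\quad\lambda\text{-a.e.},
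\qquad
\limsup_{n\to\infty}\gamma_n\le1-\varepsilon\quad\nu\text{-a.e.}
\end{equation}

\section{Proof of the Main Theorem}

\subsection{Discrepancy}

\begin{lem}\label{disc}
There is a uniform $K$ with the following property. Cut a sufficiently
short interval $I$ into any number $N\ge5$ of pieces $I_i$ of equal
length, and put $p_i=\nu(I_i)/\nu(I)$. Then
\[
\min_ip_i\le K\,(\max_ip_i)^3.
\]
\end{lem}

How short $I$ must be may depend on $f$. This has no effect on the
exponents.

\begin{proof}
Write $I=[z,z+2t]$ and $E=[z,z+t]$. Let $s=4t/N<t$, which is twice the
length of a piece, and put
\[
r(x)=\frac{\nu[x,x+s]}{\nu[x,x+t]}.
\]
For $(u,v,w)=(s,t,2t)$, Lemma~\ref{doub} gives $Q\le r\le(1+D)Q$. So
Lemma~\ref{slide} holds for $r$ in place of $Q$, with the constant
$R=(1+D)S$.

Let $x\in E$. The interval $[x,x+s]$ contains one piece and is covered by
three. Also $[x,x+t]\subset I\subset[x-t,x+2t]$, whence
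$\nu[x,x+t]\le\nu(I)\le3D\,\nu[x,x+t]$. Therefore
\[
\min_ip_i\le r(x)\le9D\max_ip_i\qquad\text{for }x\in E.
\]

Let $h(x_0)$ be a critical point. Since $f(h(x))=h(x+\rho)$,
inequality (\ref{cube}) says that $r(x_0+\rho)\le2r(x_0)^3$ for small
$t$. Slide $x_0$ to $x^-\in E$, and $x_0+\rho$ to $x^+\in E$. Then
\[
r(x^+)\le R\,r(x_0+\rho)\le2R\,r(x_0)^3\le2R^4\,r(x^-)^3.
\]
The lemma follows with $K=2R^4(9D)^3$.
\end{proof}

\subsection{A Sum of Square Roots}\label{roots}

Let $N$ be the least integer with $N\ge5$ and $N^2>16K$. The numbers
$p_i$ of Lemma~\ref{disc} cannot all lie in $[1/(2N),2/N]$, for then
$1/(2N)\le8K/N^3$. So $|\sqrt{p_i}-N^{-1/2}|\ge\frac14N^{-1/2}$ for some
$i$. As $\sum p_i=1$,
\[
\sum_{i=1}^N\sqrt{\frac{p_i}N}
=1-\frac12\sum_{i=1}^N\Big(\sqrt{p_i}-\frac1{\sqrt N}\Big)^2
\le1-\frac1{32N}=:N^{-\varepsilon}.
\]
This defines a uniform $\varepsilon\in(0,1)$. Multiplying by
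$\sqrt{|I|\nu(I)}$, we get
\[
\sum_{i=1}^N\sqrt{|I_i|\nu(I_i)}\le N^{-\varepsilon}\sqrt{|I|\nu(I)}.
\]
Let $Z_n$ be the sum of $\sqrt{|J|\nu(J)}$ over the cells $J$ of level
$n$. Then $Z_{n+1}\le N^{-\varepsilon}Z_n$ for large $n$, so
$Z_n=O(N^{-\varepsilon n})$.

\subsection{The Exponents}

For a cell $J$ of level $n$,
\begin{align*}
\nu(J)>|J|^{1+\varepsilon}&\quad\text{implies}\quad
 |J|\le N^{\varepsilon n/2}\sqrt{|J|\nu(J)},\\
\nu(J)<|J|^{1-\varepsilon}&\quad\text{implies}\quad
 \nu(J)\le N^{\varepsilon n/2}\sqrt{|J|\nu(J)}.
\end{align*}
Summing over cells, we see that $\lambda\{\gamma_n<1+\varepsilon\}$ and
$\nu\{\gamma_n>1-\varepsilon\}$ are both at most
$N^{\varepsilon n/2}Z_n=O(N^{-\varepsilon n/2})$. The Borel--Cantelli
Lemma yields (\ref{goal}). This proves the Main Theorem and the Remark.
\qed

\section{Hausdorff Dimension of $\mu$}

Let $HD(\mu)$ be the infimum of the Hausdorff dimensions of Borel sets of
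full $\mu$-measure. We use the following standard fact
\cite[Chapter 10]{F}.

\begin{fact}\label{frost}
If $\liminf_{\eta\downarrow0}\log\mu(y-\eta,y+\eta)/\log\eta=\delta$ for
$\mu$-almost every $y$, then $HD(\mu)=\delta$.
\end{fact}

\begin{prop}
We have $K_1<HD(\mu)=\td(\mu)<K_2$. In particular, $\mu$ is singular with
respect to $\lambda$.
\end{prop}

\begin{proof}
The number $\mu(y-\eta,y+\eta)$ lies between the larger of the two
increments $|M(y\pm\eta)-M(y)|$ and twice that increment. So the lower
limit in Fact~\ref{frost} is $\td(y)$. Sets of dimension less than $1$
are Lebesgue null.
\end{proof}

\section{Open Questions}

The argument leaves two matters untouched.
\begin{itemize}
\item Our $\varepsilon$ is explicit but very small, and it decreases
rapidly with $A$. What is the best value of $K_2$ for given $A$ and given
orders of the critical points?
\item It is asked in \cite{GS} whether $\td(\mu)$ and $\tg(\mu)$ can
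differ. Inequality (\ref{key}) treats all scales alike and does not
decide this.
\end{itemize}

\end{document}
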